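\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{nothing}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\PPP}{\mathbb{P}}
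\newcommand{\OSheaf}{\mathcal{O}}

\title{A short proof of the rationality criterion for\\ weighted surfaces of special degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitayat determined which well-formed quasismooth surfaces in $\PPP(w_0,w_1,w_2,w_3)$ are rational when every weight divides the degree. His proof rests on a theorem about numerical semigroups with four generators, which he established by a long case analysis. We prove that theorem in about a page, by reducing it to the list of solutions of $\frac1p+\frac1q+\frac1r\geq 1$. We then deduce the rationality criterion and the classification of rational affine Pham-Brieskorn threefolds.
\end{abstract}

\section{Introduction}

A smooth complex surface in $\PPP^3$ is rational exactly when its geometric genus vanishes, which happens in degrees $1$, $2$ and $3$. Chitayat \cite{Chitayat} extended this criterion to surfaces in a weighted projective space whose degree is a common multiple of the weights. His motivation was a question of Gurjar, who asked which of the Pham-Brieskorn threefolds
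$$X_0^{a_0}+X_1^{a_1}+X_2^{a_2}+X_3^{a_3}=0$$
in $\aff^4$ are rational. (See \cite{Survey} for background on these varieties.) The purpose of this article is to give a short proof of the main theorem of \cite{Chitayat}, which appears below as Theorem \ref{main}.

\begin{thmnonumber}[Chitayat]
Consider positive integers $w_0\leq w_1\leq w_2\leq w_3$ with least common multiple $L$, and a well-formed quasismooth hypersurface $X\subset\PPP(w_0,w_1,w_2,w_3)$ of degree $nL$, where $n\geq1$. These three conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OSheaf_X)=0$;
\item either $nL<w_0+w_1+w_2+w_3$, or else $n=1$, $w_0=w_1$, $w_2=w_3$ and $\gcd(w_0,w_2)=1$.
\end{enumerate}
\end{thmnonumber}

The difficult implication is (b) $\Rightarrow$ (c). It is a matter of arithmetic, and follows from part (ii) of the next result, also due to Chitayat.

\begin{theoremA}
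Let $w_0\leq w_1\leq w_2\leq w_3$ be positive integers such that no prime divides three of them. Denote by $L$ their least common multiple, by $\sigma$ their sum, and by $\Gamma$ the submonoid of $\Nat$ that they generate.
\begin{enumerate}[\rm(i)]
\item Every natural number $N\geq 2L-\sigma$ lies in $\Gamma$.
\item If $n\geq1$ and $nL-\sigma\in\Nat\setminus\Gamma$, then $n=1$ and $w_0=w_1<w_2=w_3$.
\end{enumerate}
\end{theoremA}

The only earlier proof of Theorem A known to us is in Section 5 of \cite{Chitayat}. Starting from Brauer's bound on the Frobenius number \cite{Brauer}, it distinguishes whether or not one weight divides another. The first branch splits into several further cases, and the second takes five lemmas.

We need neither branch. Our proof concerns the three numbers
$$m_1=\lcm(w_0,w_1),\qquad m_2=\gcd(w_0,w_1)\,w_2,\qquad m_3=w_3,$$
which divide $d=nL$ and have no common factor. If $d-\sigma\notin\Gamma$, the residue argument behind Brauer's bound shows that the difference $E=m_1+m_2+m_3-d$ is not merely nonnegative, but \emph{belongs to $\Gamma$}. Nonnegativity says that the reciprocals of the three integers $d/m_i$ have sum at least $1$, and such triples form a classical list. The triples $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ all give $E=1$, which is not in $\Gamma$ unless $w_0=1$. The other triples are excluded just as quickly.

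Several ingredients are not new. Lemma \ref{residues} is Brauer's argument, in the two-sided form familiar from the theory of symmetric semigroups. Comparisons between $L$ and products of two weights, in the spirit of Lemma \ref{divisors}(b), occur in \cite{Chitayat}. So does an inequality among three unit fractions, with $\lcm(w_0,w_2)$ in the place of its divisor $m_2$. Frobenius numbers were applied to weighted complete intersections by Pizzato, Sano and Tasin \cite{PST}, and Jiang and Yu \cite{JY} combine Brauer's bound with a unit fraction estimate in their work on effective nonvanishing. Our contribution is the proof of Proposition \ref{key}, which uses $\gcd(m_1,m_2,m_3)=1$ and $E\in\Gamma$ together to remove the case analysis.

The passage from Theorem A to geometry, in Sections \ref{Sec:Rationality} and \ref{Sec:PB}, follows \cite{Chitayat} in condensed form. No result of that article is assumed. The only results we quote are the standard ones listed in \ref{facts}.

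\section*{Notation}

\begin{itemize}
\item We write $\Nat=\{0,1,2,\dots\}$ and $\Nat^+=\Nat\setminus\{0\}$. All varieties are defined over $\Comp$.
\item The \emph{weights} are a tuple $w=(w_0,w_1,w_2,w_3)\in(\Nat^+)^4$. Except in Section \ref{Sec:PB}, they are listed in nondecreasing order.
\item We set $L=\lcm(w_0,w_1,w_2,w_3)$, $\sigma=\sum_i w_i$ and $\Gamma=\sum_i\Nat w_i$.
\item The ring $S=\Comp[X_0,X_1,X_2,X_3]$ is graded by $\deg X_i=w_i$, and $\PPP=\PPP(w_0,w_1,w_2,w_3)=\Proj S$. Thus $S_k\neq0$ if and only if $k\in\Gamma$.
\end{itemize}

\section{The Semigroup Statement}\label{Sec:Statement}

Here we isolate the arithmetic fact that the geometry requires. It is proved in Section \ref{Sec:Numerical}, which can be read independently of Sections \ref{Sec:Rationality} and \ref{Sec:PB}.

\begin{definition}
The tuple $w$ is \emph{well-formed} if no prime divides three of its entries. For $d\in\Nat^+$, we call the pair $(w,d)$ \emph{exceptional} if
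$$w_0=w_1,\qquad w_2=w_3,\qquad \gcd(w_0,w_2)=1\qquad\text{and}\qquad d=w_0w_2.$$
In that case $d=L$.
\end{definition}

\begin{proposition}\label{key}
Let $w$ be well-formed and let $d$ be a multiple of $L$. If $1<w_0$ and $w_3<d$, then either $d-\sigma\in\Gamma$ or $(w,d)$ is exceptional.
\end{proposition}

\begin{remark}\label{keyImpliesA}
Proposition \ref{key} implies Theorem A(ii). Indeed, suppose that $d=nL$ and $d-\sigma\in\Nat\setminus\Gamma$. Then $w_0>1$ because $\Gamma\neq\Nat$, and $w_3<d$ because $\sigma\leq d$. So $(w,d)$ is exceptional. Hence $n=1$, and $w_0=w_1<w_2=w_3$ because $w_0$ and $w_2$ are coprime and larger than $1$.
\end{remark}

\section{Rationality of Weighted Surfaces}\label{Sec:Rationality}

\begin{nothing}
Let $f\in S$ be irreducible and homogeneous of degree $d$, and consider the hypersurface $X=\Proj(S/\langle f\rangle)\subset\PPP$. One calls $X$ \emph{quasismooth} if the cone $V(f)\subset\aff^4$ is smooth outside the origin, and \emph{well-formed} if $w$ is well-formed and $X\cap\Sing\PPP$ is finite. The integer $\alpha=d-\sigma$ is the \emph{amplitude} of $X$.
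\end{nothing}

\begin{nothing}\label{facts}
We use the following standard results. In (b) and (c), $X$ is well-formed and quasismooth.
\begin{enumerate}[\rm(a)]
\item For all $k\in\Integ$, the groups $H^1(\PPP,\OSheaf_\PPP(k))$ and $H^2(\PPP,\OSheaf_\PPP(k))$ vanish, and $h^3(\PPP,\OSheaf_\PPP(k))=\dim S_{-k-\sigma}$ \cite[Section 1.4]{Dolgachev}.
\item The surface $X$ is normal with cyclic quotient singularities \cite[Section 3.1]{Dolgachev}. Quotient singularities are rational \cite[Proposition 5.15]{KM}, so a resolution $Y\to X$ satisfies $h^i(Y,\OSheaf_Y)=h^i(X,\OSheaf_X)$ for all $i$.
\item Adjunction gives $\OSheaf_X(K_X)\cong\OSheaf_X(\alpha)$ (\cite[Theorem 3.3.4]{Dolgachev}, \cite[6.14]{Fletcher}). In particular, $-K_X$ is an ample $\Rat$-Cartier divisor when $\alpha<0$.
\item A smooth projective surface $Y$ with $h^1(Y,\OSheaf_Y)=h^0(Y,2K_Y)=0$ is rational (Castelnuovo). Every unirational surface is rational, and a smooth projective rational surface $Y$ has $h^2(Y,\OSheaf_Y)=0$. See \cite[Chapters III and V]{Beauville}.
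\end{enumerate}
Applying (a) to the exact sequence $0\to\OSheaf_\PPP(-d)\to\OSheaf_\PPP\to\OSheaf_X\to0$ yields
\begin{equation}\label{cohomology}
h^1(X,\OSheaf_X)=0\qquad\text{and}\qquad h^2(X,\OSheaf_X)=\dim S_\alpha.
\end{equation}
\end{nothing}

The next lemma and its proof are a special case of a construction in \cite{Chitayat}, which generalizes an unpublished result of Artebani.

\begin{lemma}\label{exceptionalRational}
If $(w,d)$ is exceptional and $w_0>1$, then $X$ is rational.
\end{lemma}

\begin{proof}
Write $w=(a,a,c,c)$, so that $a,c\geq2$ are coprime and $d=ac$. The only solutions of $ai+cj=ac$ in $\Nat^2$ are $(c,0)$ and $(0,a)$. Hence $f=F(X_0,X_1)+G(X_2,X_3)$, where $F$ and $G$ are binary forms of ordinary degrees $c$ and $a$. Binary forms of degree at least $2$ are reducible, so $F$ and $G$ are both nonzero. It follows that $f$ divides neither $F$ nor any $X_i$.

Let $x_i\neq0$ be the image of $X_i$ in $S/\langle f\rangle$. The field $\Comp(X)$ is generated by the Laurent monomials of degree $0$ in the $x_i$. As $\gcd(a,c)=1$, each of these is a Laurent monomial in
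$$s=x_1/x_0,\qquad t=x_3/x_2,\qquad u=x_0^c/x_2^a.$$
The equation of $X$ gives $uF(1,s)+G(1,t)=0$, and $F(1,s)\neq0$ because $f\nmid F$. So $\Comp(X)=\Comp(s,t)$, and the surface $X$ is rational.
\end{proof}

\begin{theorem}\label{main}
For a well-formed quasismooth hypersurface $X\subset\PPP$ whose degree $d$ is a multiple of $L$, these three conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OSheaf_X)=0$;
\item $\alpha<0$ or $(w,d)$ is exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a resolution $Y\to X$. If $X$ is rational, then $h^2(X,\OSheaf_X)=h^2(Y,\OSheaf_Y)=0$ by \ref{facts}(b) and (d). So (a) implies (b).

If (b) holds, then $\alpha\notin\Gamma$ by \eqref{cohomology}. Either $\alpha<0$, or $\alpha\in\Nat\setminus\Gamma$ and $(w,d)$ is exceptional by Remark \ref{keyImpliesA}. So (b) implies (c).

Assume (c), and suppose first that $\alpha<0$. Since $-K_X$ is ample, $|2K_X|$ is empty. A member of $|2K_Y|$ would push forward to a member of $|2K_X|$, so $h^0(Y,2K_Y)=0$. Also $h^1(Y,\OSheaf_Y)=0$ by \eqref{cohomology} and \ref{facts}(b). Castelnuovo's criterion shows that $X$ is rational. Suppose next that $\alpha\geq0$. Then $(w,d)$ is exceptional, and $\alpha=w_0w_2-2w_0-2w_2\geq0$ forces $w_0>1$. So $X$ is rational by Lemma \ref{exceptionalRational}.
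\end{proof}

\section{Application to Pham-Brieskorn Threefolds}\label{Sec:PB}

For completeness, we recover from Theorem \ref{main} the answer to Gurjar's question given in \cite{Chitayat}.

\begin{nothing}\label{PBsetup}
Given $a_0,\dots,a_3\in\Nat^+$, let $d=\lcm(a_0,\dots,a_3)$ and $w_i=d/a_i$. The polynomial $f=\sum_i X_i^{a_i}$ is homogeneous of degree $d$. Its partial derivatives have no common zero outside the origin. In particular $f$ is irreducible, since two factors would vanish together on a set of dimension at least $2$. Put $B=B_{a_0,a_1,a_2,a_3}=S/\langle f\rangle$. The threefold $\Spec B$ is birational to $\Proj B\times\aff^1$. As unirational surfaces are rational, $\Spec B$ is rational if and only if $\Proj B$ is.
\end{nothing}

\begin{nothing}\label{PBreduction}
The exponents have \emph{cotype $0$} if any three of them have least common multiple $d$. This is equivalent to $w$ being well-formed, and the general case reduces to it as follows. Suppose, say, that $e=\gcd(w_1,w_2,w_3)>1$. The four weights have no common factor, so $e$ is prime to $w_0$ and therefore divides $a_0$. The degree of a monomial is divisible by $e$ exactly when its exponent of $X_0$ is. So the Veronese subring $B^{(e)}$ is isomorphic to $B_{a_0/e,a_1,a_2,a_3}$, up to a rescaling of the grading. Replacing $a_0$ by $a_0/e$ thus leaves $\Proj B$ unchanged, and finitely many such steps lead to cotype $0$.
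\end{nothing}

\begin{theorem}\label{PB}
For exponents $a_0\leq a_1\leq a_2\leq a_3$ of cotype $0$, the varieties $\Spec B$ and $\Proj B$ are rational precisely in the following two cases:
\begin{enumerate}[\rm(a)]
\item $(a_0,a_1,a_2,a_3)=(a,a,c,c)$ with $\gcd(a,c)=1$;
\item $\sum_i 1/a_i>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The surface $X=\Proj B$ is quasismooth by \ref{PBsetup}. Since $w$ is well-formed, $\Sing\PPP$ lies in the union of the six coordinate lines. None of these lines is contained in $X$, so $X$ is well-formed. Each weight divides $d$, so Theorem \ref{main} applies after the weights are reordered. Condition (a) says that $(w,d)$ is exceptional, and condition (b) says that $\alpha=d\,(1-\sum_i1/a_i)$ is negative.
\end{proof}

\section{Proof of Theorem A}\label{Sec:Numerical}

By Remark \ref{keyImpliesA}, it remains to prove Proposition \ref{key} and Theorem A(i). If $w_0=1$, the former does not apply and the latter holds because $\Gamma=\Nat$.

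\begin{assumption}
Throughout this section, $w$ is well-formed and $2\leq w_0\leq w_1\leq w_2\leq w_3$. Then $w_2\geq3$, since otherwise three weights would equal $2$.
\end{assumption}

\begin{notation}
Let $g=\gcd(w_0,w_1)$, which is prime to $w_2$, and set
$$m_1=\lcm(w_0,w_1)=\frac{w_0w_1}{g},\qquad m_2=gw_2,\qquad m_3=w_3,\qquad M=m_1+m_2+m_3.$$
\end{notation}

\begin{lemma}\label{residues}
For every $N\in\Integ$, at least one of $N-\sigma$ and $M-N$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Since $w_2$ is prime to $g$, there is an integer $k_2$ with $1\leq k_2\leq g$ such that $g$ divides $N-w_3-k_2w_2$. Since $w_1/g$ is prime to $w_0/g$, there is then an integer $k_1$ with $1\leq k_1\leq w_0/g$ such that $w_0$ divides $N-w_3-k_2w_2-k_1w_1$. So, for some $k_0\in\Integ$,
$$N=k_0w_0+k_1w_1+k_2w_2+w_3.$$
If $k_0\geq1$, then $N-\sigma\in\Gamma$. If $k_0\leq0$, then
\[
M-N=(-k_0)\,w_0+\Big(\frac{w_0}{g}-k_1\Big)w_1+(g-k_2)\,w_2\in\Gamma.\qedhere
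\]
\end{proof}

\begin{lemma}\label{divisors}
Let $d$ be a positive multiple of $L$.
\begin{enumerate}[\rm(a)]
\item The numbers $m_1,m_2,m_3$ divide $d$, and $\gcd(m_1,m_2,m_3)=1$.
\item Unless $(w,d)$ is exceptional, $m_1<d$ and $m_2<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $m_1$ and $m_3$ divide $d$, and $m_2$ does because $g$ and $w_2$ are coprime divisors of $d$. A prime dividing $m_1$ and $m_3$ divides $w_3$ and one of $w_0,w_1$. It divides no third weight, so it divides neither $g$ nor $w_2$, and hence does not divide $m_2$.

(b) Each prime divides at most two weights, so $w_0w_1w_2w_3$ divides $d^2$. Thus
$$(w_0w_2)^2\leq w_0w_1w_2w_3\leq d^2.$$
If $w_0w_2=d$, equality forces $w_0=w_1$ and $w_2=w_3$. Then $\gcd(w_0,w_2)=\gcd(g,w_2)=1$, and $(w,d)$ is exceptional. Otherwise $m_1,m_2\leq w_0w_2<d$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Suppose that $d-\sigma\notin\Gamma$ and that $(w,d)$ is not exceptional. By Lemma \ref{residues}, $E=M-d$ lies in $\Gamma$. As $w_0\geq2$, this gives
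\begin{equation}\label{excess}
E\geq0\qquad\text{and}\qquad E\neq1.
\end{equation}
By Lemma \ref{divisors} and the hypothesis $w_3<d$, the $m_i$ are divisors of $d$ with $1<m_i<d$ and no common factor. Let $p\leq q\leq r$ be the three integers $d/m_i$. Then
$$2\leq p\leq q\leq r<d,\qquad \lcm(p,q,r)=d,\qquad E=d\Big(\frac1p+\frac1q+\frac1r-1\Big).$$
The inequality $E\geq0$ forces $p\leq 3$. If $p=3$, then $q=r=3$. If $p=2$, then $q=2$, or $q=3$ and $r\leq6$, or $q=r=4$. We group these triples in three rows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
(p,q,r)& d&\text{consequence}\\ \hline
(2,3,6),\ (2,4,4),\ (3,3,3),\ (2,2,r)\text{ with $r$ even}& r& r=d\\
(2,3,3),\ (2,3,4),\ (2,3,5)& 6,\ 12,\ 30& E=1\\
(2,2,r)\text{ with $r$ odd}& 2r&\text{the $m_i$ are }r,r,2
\end{array}
$$
The first row contradicts $r<d$, and the second contradicts \eqref{excess}. In the third row we have $m_1=2$ and $m_2=r$, because $m_2,m_3\geq w_2\geq3$. But $m_1=2$ gives $w_0=w_1=g=2$, so $m_2=2w_2$ is even, whereas $r$ is odd.
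\end{proof}

\begin{proof}[\bf Proof of Theorem A(i)]
We apply Lemma \ref{divisors} with $d=L$ to show that $M<2L$. If $(w,L)$ is exceptional, then $M=w_0+L+w_2<2L$, because $w_0\geq2$ and $w_2\geq3$ give $w_0+w_2<w_0w_2=L$. If not, then $m_1,m_2\leq L/2$ and $m_3\leq L$, so $M\leq 2L$. Equality would give $L/2=\gcd(m_1,m_2,m_3)=1$, which is impossible as $L\geq w_2\geq3$.

Now let $N\geq2L-\sigma$. The number $M-(N+\sigma)$ is negative, so Lemma \ref{residues}, applied to $N+\sigma$, shows that $N\in\Gamma$.
\end{proof}

\end{document}
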